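\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Lian}{\mathrm{Li}^{\mathrm{an}}}
\newcommand{\li}{\ell i}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Bcr}{B_{\mathrm{crys}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ovec}[1]{\overrightarrow{#1}}
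\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[The Coleman-Ihara formula at arbitrary points]
{The Coleman-Ihara formula for polylogarithms and multiple polylogarithms at arbitrary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura, Sakugawa and Wojtkowiak expressed the Galois polylogarithms at a root of unity of order prime to an odd prime $p$ through Coleman's $p$-adic polylogarithms and the Coates-Wiles homomorphisms. We extend their formula to every prime $p$, every finite extension $F$ of $\Q_p$, every point $z\in F\setminus\{0,1\}$ and every path, using Coates-Wiles homomorphisms of the Kummer tower of $z$ defined by explicit residues. We then prove a version for all multiple polylogarithms which holds on the whole Galois group of $F$, and we determine which combinations of them obey the formula in its original shape.
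\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime. The Coleman-Ihara formula (\cite[p.\,105]{I}, \cite{C3}) compares two homomorphisms on the norm compatible systems $\epsilon$ of principal units of the fields $\Q_p(\mu_{p^n})$. One is Soul\'e's character $\chi_m$ composed with the reciprocity map, and the other is the Coates-Wiles homomorphism. For odd $p$ and odd $m\ge3$ it reads
\begin{equation}\label{CI}
\chi_m(\rec(\epsilon))=(p^{m-1}-1)\,L_p(m,\omega^{1-m})\,\phi^{CW}_{m}(\epsilon).
\end{equation}
Nakamura, Sakugawa and Wojtkowiak \cite{NSW1} found a local proof. They also replaced $\chi_m$ by the Galois polylogarithm $\li_m(z,\gamma)$ of \cite{W}, attached to a path $\gamma$ from $\ovec{01}$ to $z$ on $\mathbb P^1\setminus\{0,1,\infty\}$, and obtained
\begin{equation}\label{NSW}
\li_m(z,\gamma)(\sigma)=\frac{-1}{(m-1)!}\Tr_{F/\Q_p}\Bigl(\Bigl\{\Bigl(1-\frac{\sigma_F}{p^m}\Bigr)\Li_m(z)\Bigr\}\phi^{CW}_{m,F}(\sigma)\Bigr)
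\qquad(\sigma\in G_{F_\infty}).
\end{equation}
Here $F_\infty=F(\mu_{p^\infty})$ and $\Li_m$ is Coleman's $p$-adic polylogarithm. Their theorem has four hypotheses: $p$ is odd, $F/\Q_p$ is unramified (with Frobenius $\sigma_F$), $z$ is a root of unity in $F$, and $\gamma$ is a specially chosen path. The sequel \cite{NSW2}, which builds on \cite{Sak}, keeps the first two hypotheses. It admits points with $|z|=|1-z|=1$, and treats those linear sums of polylogarithms that satisfy Zagier's tensor conditions. A restriction of this kind is unavoidable as long as the shape of \eqref{NSW} is kept, because a single $\li_m(z,\gamma)$ need not even be additive on $G_{F_\infty}$ (Remark \ref{rem:example}).

Our aim is a formula for each individual polylogarithm, free of all these hypotheses. The function $\li_m(z,\gamma)$ is additive on $G_L$, where
\[
L=F(\mu_{p^\infty},z^{1/p^\infty}).
\]
In \S3 we attach to this tower a Coates-Wiles homomorphism $\phi^{CW}_m$ with values in the dual of $(\BdR^+/t^m)^{G_L}$. It is given by a residue in the field of norms of $L$. If $F$ is unramified, $L=F_\infty$ and $b\in F$, then
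\begin{equation}\label{classical}
\langle b,\phi^{CW}_m(\sigma)\rangle=\Tr_{F/\Q_p}\bigl(\{(1-p^{-m}\sigma_F)b\}\,\phi^{CW}_{m,F}(\sigma)\bigr).
\end{equation}

\begin{theorem}[Theorem \ref{thm:full}, Proposition \ref{prop:rec}]\label{mainA}
Let $p$ be any prime, $F$ any finite extension of $\Q_p$, $z\in F\setminus\{0,1\}$, and $\gamma$ any pro-$p$ path from $\ovec{01}$ to $z$. Let $z^\flat=(z^{1/p^n})_n$ be the system of roots determined by $\gamma$, and put $u=\log([z^\flat]/z)\in t\BdR^+$. Then, for $m\ge1$ and $\sigma\in G_L$,
\begin{equation}\label{eqA}
\li_m(z,\gamma)(\sigma)=\frac{-1}{(m-1)!}\Bigl\langle\,\sum_{j=0}^{m-1}\Li_{m-j}(z)\frac{u^j}{j!},\ \phi^{CW}_m(\sigma)\Bigr\rangle .
\end{equation}
If $|1-z|\ge1$, then for every norm compatible system $\epsilon$ in $L$ this takes the closed form
\begin{equation}\label{eqA2}
\li_m(z,\gamma)(\rec(\epsilon))=-\Res\bigl(\Li^{(p)}_m([z^\flat])\,r_m(\pi)\,d\log\epsilon\bigr).
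\end{equation}
\end{theorem}

Here $\Li_m^{(p)}(z)=\Li_m(z)-p^{-m}\Li_m(z^p)$, $\pi=[\varepsilon]-1$ with $\varepsilon=(\zeta_{p^n})_n$, and $r_m(T)\in\Q[1/T]$ is the sum of the terms of degree $\le0$ of $\log(1+T)^{-m}$. When $|1-z|\ne1$, Coleman's functions depend polynomially on the value given to $\log p$. In \eqref{eqA} this value is the period $\lambda\in\BdR^+$ determined by $\log[\varepsilon-1]=0$ (\S\ref{sec:periods}). For the points and paths of \cite{NSW1} we have $u=0$, so \eqref{eqA} and \eqref{classical} give back \eqref{NSW}; for $z=1$ see Remark \ref{rem:one}.

Theorem \ref{mainA} leaves out the elements of $G_F$ outside $G_L$, and it leaves out the multiple polylogarithms. Our second result covers both. Let $S$ consist of $\ovec{10}$ and finitely many points of $F\setminus\{0,1\}$. The generating series of the Galois multiple polylogarithms at the points of $S$ form a cocycle $f_\sigma$ with values in a graded pro-unipotent group $\cG$. Those of the $p$-adic multiple polylogarithms, for the branch $\log p=0$, form a point $\eta\in\cG(F)$. We fix $\tau\in G_F$ acting with infinite order on $\mu_{p^\infty}$. Each point of $S$ is then joined to $\ovec{01}$ by a unique $\Q_p$-unipotent path fixed by $\tau$.

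\begin{theorem}[Theorem \ref{thm:multiple}]\label{mainB}
Let $p$ be any prime and $F$ any finite extension of $\Q_p$. There is a cocycle $\Phi^{CW}_F$ on $G_F$, with values in a graded free pro-unipotent group $\cF$, whose abelianization on $G_{F_\infty}$ consists of the Kummer character of $p$ and the Coates-Wiles homomorphisms, and which has the following property. For every $S$, and for the paths fixed by $\tau$,
\[
f_\sigma=\rho\bigl(\Phi^{CW}_F(\sigma)\bigr)\qquad\text{for all }\sigma\in G_F,
\]
where $\rho:\cF\to\cG$ sends the free generators to the homogeneous components of $\log\eta$ and to the valuations of $z$ and $1-z$, as in \eqref{rho}.
\end{theorem}

Thus every Galois multiple polylogarithm of weight $m$, at any point of $F$, is a linear combination of finitely many cochains that do not depend on the point. The coefficients are explicit polynomials in the coordinates of $p$-adic multiple polylogarithms and in valuations. Other paths change $f_\sigma$ by a coboundary. As a consequence, the original shape of the formula is valid whenever the obvious necessary condition is met.

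\begin{corollary}\label{mainC}
Let $h$ be a homogeneous polynomial function of weight $m\ge2$ on $\cG$ over $\Q_p$, and let the paths be arbitrary. The formula
\[
h(f_\sigma)=\frac{(-1)^{m-1}}{(m-1)!}\,\langle h(\eta),\phi^{CW}_m(\sigma)\rangle\qquad(\sigma\in G_{F_\infty})
\]
holds if and only if $\sigma\mapsto h(f_\sigma)$ is a $\Gal(F_\infty/F)$-equivariant homomorphism $G_{F_\infty}\to\Q_p(m)$. In particular it holds whenever $h(f_\sigma)$ is a $1$-cocycle $G_F\to\Q_p(m)$.
\end{corollary}

In \S2 we collect the facts we need on polylogarithms and period rings. In \S3 we construct $\phi^{CW}_m$, prove a reciprocity law for it, and deduce an estimate. Theorem \ref{mainA} is proved in \S4, without any comparison theorem: the difference of the two sides of \eqref{eqA} satisfies a distribution relation with the factor $p^{m-1}$, and the estimate shows that it stays bounded along the $p$-power roots of $z$. Theorem \ref{mainB} and Corollary \ref{mainC} are proved in \S5. There we start from Olsson's comparison theorem \cite{Ol} at the centre of each residue disc, and carry it to the whole disc by a rigidity argument.

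Several of our tools come from earlier work. Passing from Witt's residue symbol to explicit reciprocity laws through the field of norms is an idea of Fontaine \cite{Fo}, developed in \cite{Ab}, \cite{CC} and \cite{Ben}. For $L=F_\infty$ and $b\in F$, Proposition \ref{prop:rec} is a form of the reciprocity laws of Bloch-Kato \cite{BK} and Cherbonnier-Colmez \cite{CC}. The cocycle $\Phi^{CW}_F$ is a universal instance of the non-abelian exponential of Kim \cite{Kim} and Sakugawa \cite{Sak}, enlarged by a monodromy term; compare the period points of Chatzistamatiou-\"Unver \cite{CU}. At $\ovec{10}$ and at unramified points with $|z|=|1-z|=1$, Theorem \ref{mainB} is a formal consequence of Olsson's theorem, and the work lies in the other points. The rigidity argument is related in spirit to Betts' local constancy theorem \cite{Bet}.

We also note that syntomic regulators were computed in terms of $\Li_m$ by Gros and Kurihara \cite{Gr} and by Besser and de Jeu \cite{BJ}. Sakugawa and Seki \cite{SS} related Galois polylogarithms modulo $p$ to finite polylogarithms. Following a suggestion of Furusho \cite{Fu}, Asai \cite{As} has linked Galois and $p$-adic multiple zeta values, the case $S=\{\ovec{10}\}$, by periods in $\Bcr^+$. A CM elliptic analogue of \eqref{CI} is proved in \cite{GI}.

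\medskip
{\bf Notation:}
The prime $p$ may be $2$. We write $C$ for the completion of $\overline{\Q}_p$, with $|p|=p^{-1}$ and $v(p)=1$. Elements of its tilt $C^\flat$ are sequences $w=(w^{(n)})_{n\ge0}$ of compatible $p$-power roots, and $w^\sharp=w^{(0)}$, $|w|=|w^\sharp|$. We fix a generator $\varepsilon=(\zeta_{p^n})_n$ of $\Z_p(1)$ and use it to trivialize Tate twists. The cyclotomic character is $\chi$, and $\kappa_a$ is the Kummer character of $a$. Reciprocity maps send uniformizers to arithmetic Frobenius elements. On a graded object, $c^{\deg}$ is the automorphism that multiplies degree $m$ by $c^m$.

\section{Review of polylogarithms and period rings}

\subsection{Galois polylogarithms}
Let $z,\gamma,z^\flat,L$ be as in Theorem \ref{mainA}, and put
\[
\Omega_n=\{(z^\flat\varepsilon^a)^{1/p^n}\ ;\ a\in\Z_p\}\subset C^\flat\qquad(n\ge0).
\]
For $w\in\Omega_n$ all the $w^{(k)}$ lie in $L\setminus\{0,1\}$. For $\sigma\in G_L$, the Kummer-Heisenberg measure $\boldsymbol\kappa_w(\sigma)$ is the $\Z_p$-valued measure on $\Z_p$ that gives $a+p^k\Z_p$ the mass $\kappa_{1-\zeta_{p^k}^aw^{(k)}}(\sigma)$. Put
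\[
\ell_m(w)(\sigma)=\int_{\Z_p}\frac{(-x)^{m-1}}{(m-1)!}\,d\boldsymbol\kappa_w(\sigma)(x)\ \in\ \frac{1}{(m-1)!}\Z_p .
\]
The explicit formula of Nakamura and Wojtkowiak (\cite[\S3, Corollary]{NW}; see also \cite[Proposition 2.2]{NSW1}) states that
\begin{equation}\label{NW}
\li_m(z,\gamma)(\sigma)=\ell_m(z^\flat)(\sigma)\qquad(\sigma\in G_L).
\end{equation}

\begin{lemma}\label{lem:dist}
For $w\in\Omega_n$ with $n\ge1$,
\[
\ell_m(w^p)=p^{m-1}\sum_{a=0}^{p-1}\sum_{j=0}^{m-1}\frac{(-a/p)^j}{j!}\,\ell_{m-j}(w\varepsilon^{a/p}).
\]
\end{lemma}

\begin{proof}
We have $\zeta_{p^{k+1}}^{a+pb}(w^p)^{(k+1)}=\zeta_{p^k}^b(w\varepsilon^{a/p})^{(k)}$. Hence the restriction of $\boldsymbol\kappa_{w^p}$ to $a+p\Z_p$ is the image of $\boldsymbol\kappa_{w\varepsilon^{a/p}}$ under $x\mapsto a+px$. Now expand $(-a-px)^{m-1}$.
\end{proof}

\subsection{Coleman's polylogarithms}
For each branch of the logarithm, $\Li_m$ is a locally analytic function on $C\setminus\{1\}$. We use the following properties (\cite[\S\S VI, VII]{C2}; see \cite[\S2]{BJ} for the branch dependence and the Galois equivariance).
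\begin{itemize}
\item[(P1)] $\Li_1(z)=-\log(1-z)$, \ $z\frac{d}{dz}\Li_{m+1}=\Li_m$, \ $\Li_m(z^p)=p^{m-1}\sum_{\zeta^p=1}\Li_m(\zeta z)$, and
\[
\Li_m(z)+(-1)^m\Li_m(1/z)=-(\log z)^m/m!.
\]
\item[(P2)] Let $\omega$ be $0$ or a root of unity of order prime to $p$. On the disc $|z-\omega|<1$ put
\[
\Lian_m=\Li_m\quad(\omega\ne1),\qquad
\Lian_m(z)=\Li_m(z)+\frac{(\log z)^{m-1}}{(m-1)!}\log(1-z)\quad(\omega=1).
\]
Then $\Lian_m$ is a power series in $z-\omega$ over $\Q_p(\omega)$, convergent on the disc and independent of the branch. Frobenius carries the series at $\omega$ to the series at $\omega^p$.
\item[(P3)] For $|1-z|>p^{-1/(p-1)}$ there is a convergent expansion $\Li_m^{(p)}(z)=\sum_{k\ge0}d_k(1-z)^{-k}$ with $d_k\in\Z_p$.
\end{itemize}
By (P1) and (P2), $\Li_m(z)$ is a polynomial in the value $\Lambda$ of $\log p$, with coefficients in $\Q_p(z)$ when $z$ is algebraic. We write it $\Li_m(z;\Lambda)$. The identities above are identities of polynomials in $\Lambda$.

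\subsection{Period rings}\label{sec:periods}
Our reference is \cite{FF}. Let $L$ be an algebraic extension of $\Q_p(\mu_{p^\infty})$. Its completion is perfectoid, with tilt $L^\flat=(C^\flat)^{G_L}$. Put
\[
A_L=W(\mathcal O_{L^\flat}),\qquad \pi=[\varepsilon]-1,\qquad \xi=\pi/\varphi^{-1}(\pi),\qquad t=\log[\varepsilon].
\]
Fontaine's map $\theta$ sends $A_L$ onto the integers of $C^{G_L}$, with kernel $\xi A_L$. It follows that $A_L[1/p]\to(\BdR^+/t^m)^{G_L}$ is surjective.

The element $\varpi=(\varepsilon-1)^{(p-1)/p}$ has $|\varpi|=|p|$. The ring $B^b_L=A_L[1/p,1/[\varpi]]$ carries the multiplicative norms
\[
\Bigl\|\sum_k[c_k]p^k\Bigr\|_r=\sup_k|c_k|^rp^{-k}\qquad(r>0),
\]
and $\|\varphi x\|_r=\|x\|_{pr}$. Let $B_{L,I}$ be its completion for the norms with $r$ in an interval $I$. Put $B_L=B_{L,(0,\infty)}$, and write $B$ for $B_L$ when $L=\overline\Q_p$. If $1\in I$, there are continuous ring homomorphisms $B_{L,I}\to\BdR^+/t^m$. The fundamental exact sequence is
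\[
0\to\Q_pt^m\to B^{\varphi=p^m}\to\BdR^+/t^m\to0 .
\]
For $B_e=B[1/t]^{\varphi=1}=\Bcr^{\varphi=1}$ it gives $B_e+\BdR^+=\BdR$ and $B_e\cap\BdR^+=\Q_p$. Its connecting map is
\[
\delta_m:(\BdR^+/t^m)^{G_L}\to\Hom(G_L,\Q_p),\qquad \delta_m(b)(\sigma)=t^{-m}(\sigma\beta-\beta),
\]
where $\beta\in B^{\varphi=p^m}$ lifts $b$. Clearly
\begin{equation}\label{delta}
\delta_m(t^jb)=\delta_{m-j}(b)\quad(0\le j<m),\qquad \delta_m\bigl(B_L^{\varphi=p^m}\bigr)=0 .
\end{equation}

The logarithmic series converges at $x\in\BdR^+$ when $|\theta(x)-1|<1$. It extends uniquely to a homomorphism $\Log:(\BdR^+)^\times\to\BdR^+$ with $\Log[\varpi]=0$, and this commutes with $G_L$. We put
\[
\lambda=\Log p .
\]
For $\alpha\in L^{\flat\times}$, some $\alpha^N\varpi^a$ with $N>0$ lies in $1+\mathfrak m_{L^\flat}$. Therefore
\begin{equation}\label{Log}
\Log[\alpha]\in B_L^{\varphi=p}\qquad(\alpha\in L^{\flat\times}).
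\end{equation}
If $a\in L^\times$ and $a^\flat\in C^\flat$ is a system of roots of $a$, then $\Log[a^\flat]\in B^{\varphi=p}$ is congruent to $\Log a$ modulo $t$. Hence
\begin{equation}\label{Kummer}
\delta_1(\Log a)=\kappa_a\qquad(a\in L^\times).
\end{equation}

\section{Coates-Wiles homomorphisms of a $p$-adic Lie tower}

\subsection{Basic setup and Witt's residue}
Let $L/F$ be a Galois extension that contains $\mu_{p^\infty}$, has finite residue field $k$, and has a $p$-adic Lie group as Galois group. The field $F(\mu_{p^\infty},z^{1/p^\infty})$ qualifies, since its maximal abelian subextension is finite over $F_\infty$.

By \cite{Win}, the norm compatible systems in $L$ form the multiplicative group of a local field $E_L\cong k(\!(T)\!)$. The field $L^\flat$ is the completed perfection of $E_L$, and $G_L=G_{E_L}$. The limit $\rec:E_L^\times\to G_L^{\mathrm{ab}}$ of the reciprocity maps of the finite layers is the reciprocity map of $E_L$ (\cite[Ch.\,IV, \S6]{FV}), so its image is dense.

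Let $a\in W(L^\flat)$, $\epsilon\in E_L^\times$ and $n\ge1$. Modulo $p^n$ and $W(\mathfrak m_{L^\flat})$, some Frobenius iterate of $a$ is a Witt vector $(a_0,\dots,a_{n-1})$ over $E_L$. Lift the $a_i$ to $\tilde a_i\in W(k)(\!(T)\!)$ and $\epsilon$ to a unit $\tilde\epsilon$ of that ring, and define $\Res(a\,d\log\epsilon)\in\Z_p$ by
\begin{equation}\label{Res}
\Res(a\,d\log\epsilon)\equiv\Tr_{W(k)/\Z_p}\res_{T=0}\Bigl(\sum_{i=0}^{n-1}p^i\tilde a_i^{\,p^{n-1-i}}\cdot\frac{d\tilde\epsilon}{\tilde\epsilon}\Bigr)\pmod{p^n}.
\end{equation}
The Schmid-Witt formula (\cite{Wit}; see also \cite{KW}) says that
\begin{equation}\label{Witt}
\Res(a\,d\log\epsilon)=\rec(\epsilon)(y)-y\qquad\text{if }y\in W(C^\flat),\ \varphi y-y=a .
\end{equation}
The right side does not change if we apply $\varphi$ to $a$. Nor does it change if we add an element of $W(\mathfrak m_{L^\flat})$, on which $\varphi-1$ is bijective. So \eqref{Res} is independent of all choices. We extend $\Res$ linearly to $a\in W(L^\flat)[1/p]$.

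Recall that $r_m(T)$ is the part of degree $\le0$ of $\log(1+T)^{-m}$; for instance $r_1=\frac1T+\frac12$.

\begin{definition}\label{def:CW}
For $b\in(\BdR^+/t^m)^{G_L}$ and $\epsilon\in E_L^\times$, choose a lift $\tilde b\in A_L[1/p]$ of $b$ and put
\[
\langle b,\phi^{CW}_m(\epsilon)\rangle=(m-1)!\,\Res\Bigl(\Bigl\{\Bigl(1-\frac{\varphi}{p^m}\Bigr)\tilde b\Bigr\}\,r_m(\pi)\,d\log\epsilon\Bigr).
\]
\end{definition}

\subsection{The reciprocity law}

\begin{proposition}\label{prop:rec}
Let $\tilde b\in B_L$, and suppose that $a=(1-p^{-m}\varphi)\tilde b$ lies in $A_L[1/p]$. If $y\in W(C^\flat)[1/p]$ solves $\varphi y-y=a\,r_m(\pi)$, then $\delta_m(\tilde b)(\sigma)=\sigma y-y$ for $\sigma\in G_L$. In particular
\[
\delta_m(\tilde b)(\rec(\epsilon))=\Res\bigl(a\,r_m(\pi)\,d\log\epsilon\bigr).
\]
\end{proposition}

So Definition \ref{def:CW} does not depend on $\tilde b$, and $\phi^{CW}_m$ extends by continuity to $G_L$, where
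\begin{equation}\label{CWdelta}
\langle b,\phi^{CW}_m(\sigma)\rangle=(m-1)!\,\delta_m(b)(\sigma).
\end{equation}

\begin{proof}
After scaling we may assume that $a\pi^mr_m(\pi)\in A_L$. The equation
\[
\varphi x-\xi^mx=a\pi^mr_m(\pi)
\]
has a solution $x\in W(\mathcal O_{C^\flat})$. Indeed, modulo $p$ an equation of this form is a monic polynomial equation over $\mathcal O_{C^\flat}$, and we can proceed by successive approximation. As $y$ is unique up to $\Q_p$, we may take $y=x/\varphi^{-1}(\pi)^m$. Thus $\sigma x-x=c\,\varphi^{-1}(\pi)^m$, where $c=\sigma y-y\in\Z_p$.

The series $t/\pi$ converges in $B$. Put $\beta'=(t/\pi)^m\xi^mx\in B$. Then $\beta'\in t^m\BdR^+$ and $\sigma\beta'-\beta'=ct^m$. Since $\varphi(\xi t/\pi)=pt/\pi$, we also have
\[
(p^{-m}\varphi-1)\beta'=(t/\pi)^m\,a\pi^mr_m(\pi)=a+e,\qquad e=a\,\pi^{m+1}q(\pi),
\]
where $q\in\Q[\![T]\!]$ converges on the open unit disc. For each $r$ the norms $\|\varphi^n(a\,q(\pi))\|_r$ are bounded in $n$, and $p^{-n}\varphi^n(\pi)$ tends to $t$. Hence $e'=\sum_{n\ge0}p^{-mn}\varphi^n(e)$ converges in $B_L$. It lies in $t^m\BdR^+$ because $\pi$ divides $\varphi^n(\pi)$, and $(1-p^{-m}\varphi)e'=e$.

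Therefore $\beta=\tilde b+e'+\beta'$ lies in $B^{\varphi=p^m}$, is congruent to $\tilde b$ modulo $t^m$, and satisfies $\sigma\beta-\beta=ct^m$. The last assertion follows from \eqref{Witt}.
\end{proof}

\begin{proposition}\label{prop:classical}
Let $F$ be unramified, $L=F_\infty$ and $b\in F$. Let $\epsilon$ be a norm compatible system of principal units, and let $g\in\mathcal O_F[\![T]\!]^\times$ be its Coleman series, so that $(\sigma_F^{-n}g)(\zeta_{p^n}-1)=\epsilon_n$ and $\log g(e^X-1)=\sum_m\phi^{CW}_{m,F}(\epsilon)X^m/m!$. Then \eqref{classical} holds for $\sigma=\rec(\epsilon)$.
\end{proposition}

\begin{proof}
In \eqref{Res} we may take $T=\varepsilon-1$ and $\tilde\epsilon=g$. Let $f\in\mathcal O_F[1/T]$, and write $(\varphi f)(T)=(\sigma_Ff)((1+T)^p-1)$. Modulo $p^n$, the sum in \eqref{Res} is a ring homomorphism on $W_n(E_L)$, and it sends $f(\pi)$ to $\varphi^{n-1}f$. Coleman's norm operator sends $g$ to $\sigma_Fg$ (\cite{C1}). The projection formula for residues therefore gives $\res(\varphi^{n-1}(f)\,dg/g)\equiv\sigma_F^{n-1}\res(f\,dg/g)$ modulo $p^n$. Hence
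\[
\Res(f(\pi)\,d\log\epsilon)=\Tr_{F/\Q_p}\res(f\,dg/g).
\]
Take $\tilde b=b$, and note that $\res(r_m\,dg/g)=\res_{X=0}(X^{-m}d\log g)=\phi^{CW}_{m,F}(\epsilon)/(m-1)!$.
\end{proof}

An equivariant homomorphism $G_{F_\infty}\to\Q_p(m)$ is determined by its values on these elements $\rec(\epsilon)$ (\cite[\S2]{BK}). So \eqref{classical} holds on all of $G_{F_\infty}$.

The next estimate bounds $\delta_m(x)$ in terms of $(1-p^{-m}\varphi)x$ alone.

\begin{lemma}\label{lem:bound}
There is a constant $M_m$ such that, for all $x\in B_{L,[1,p]}$ and $\sigma\in G_L$,
\[
|\delta_m(x)(\sigma)|\le M_m\,\|(1-p^{-m}\varphi)x\|_1 .
\]
\end{lemma}

\begin{proof}
We first find $M_m$ with $|\delta_m(x)(\sigma)|\le M_m\|x\|_1$ on $B_{L,[1,1]}$. An element of $B^b_L$ with $\|x\|_1\le1$ is an $A_L$-linear combination of integral powers of $[\varpi]/p$. We can write $[\varpi]/p=\alpha+\alpha'\xi/p$ with $\alpha\in A_L^\times$ and $\alpha'\in A_L$. So modulo $t^m$ the unit ball of $B^b_L$ lies in the image of $p^{1-m}A_L$. The same holds for $B_{L,[1,1]}$, as $A_L$ is $p$-adically complete. By Proposition \ref{prop:rec}, $\delta_m$ is bounded on $A_L$. This gives $M_m$.

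Both sides of the asserted inequality are now continuous in $x$, so we may assume $x\in B^b_L$. Write $a=(1-p^{-m}\varphi)x=\sum_{k\ge k_0}[c_k]p^k$, with the $c_k\in L^\flat$ bounded. For $c\in L^\flat$ put
\[
\Sigma(c)=\sum_{n\ge0}p^{-mn}[c^{p^n}]\quad\text{if }|c|\le p^{-m},\qquad
\Sigma(c)=-\sum_{n\ge1}p^{mn}[c^{1/p^n}]\quad\text{if }|c|>p^{-m}.
\]
These series converge in $B_L$, stay bounded when $c$ does, and satisfy $(1-p^{-m}\varphi)\Sigma(c)=[c]$. Moreover $\|\Sigma(c)\|_1\le|c|$. In the first case this follows from $p^n-1\ge n$, and in the second from $p^{-m}\max(1,|c|)\le|c|$.

Hence $x'=\sum_kp^k\Sigma(c_k)\in B_L$ satisfies $\|x'\|_1\le\|a\|_1$ and $x-x'\in B_L^{\varphi=p^m}$. By \eqref{delta} we have $\delta_m(x)=\delta_m(x')$, and the lemma follows.
\end{proof}

\section{Proof of the main formula}

Let $L=F(\mu_{p^\infty},z^{1/p^\infty})$. For $Z\in\BdR^+$ with $z_0=\theta(Z)\in\overline\Q_p\setminus\{0,1\}$, put
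\[
\Li_m(Z)=\sum_{j=0}^{m-1}\Li_{m-j}(z_0;\lambda)\,\frac{\log(Z/z_0)^j}{j!}\ \in\ \BdR^+/t^m .
\]
By (P1), this is the Taylor series of Coleman's function at $z_0$, evaluated at $Z$ and at $\Lambda=\lambda$. So the functional equations in (P1) and the expansions in (P2) hold for $\Li_m(Z)$, with $\Log$ in place of $\log$. Also $\Li_m(Ze^s)=\sum_{j<m}\Li_{m-j}(Z)s^j/j!$ for $s\in t\BdR^+$. Since $\zeta_p^a[w]=[w\varepsilon^{a/p}]e^{-at/p}$, we obtain, for $w\in\Omega_n$ with $n\ge1$,
\begin{equation}\label{dist2}
\Li_m([w^p])=p^{m-1}\sum_{a=0}^{p-1}\sum_{j=0}^{m-1}\frac{(-at/p)^j}{j!}\,\Li_{m-j}([w\varepsilon^{a/p}]).
\end{equation}

Fix a real number $\varrho$ with $p^{-1/p}<\varrho<1$.

\begin{lemma}\label{lem:lift}
Let $w\in L^\flat$ satisfy $w^\sharp\in L^\times$ and $|1-w^\sharp|\ge\varrho$. The series $\Li^{(p)}_m([w])=\sum_kd_k(1-[w])^{-k}$ converges in $B_{L,[1,1]}$, and its norm is at most $\sup_k|d_k|\varrho^{-k}$. There is $x_w\in B_{L,[1,p]}$ such that
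\[
\delta_m(x_w)=\delta_m(\Li_m([w])),\qquad(1-p^{-m}\varphi)x_w=\Li_m^{(p)}([w]).
\]
If $|1-w^\sharp|\ge1$, then $x_w\in B_L$, $\Li^{(p)}_m([w])\in A_L$, and the second equality holds in $B_L$.
\end{lemma}

\begin{proof}
Note that $|1-w|=|1-w^\sharp|$, as $\varrho>|p|$. We distinguish three cases. In each of them $\|(1-[w])^{-1}\|_1\le\varrho^{-1}$, so the first assertion follows from (P3).

(a) Let $|1-w|=1$. Then $1-[w]\in A_L^\times$. Let $\omega$ be the centre of the residue disc of $w^\sharp$, viewed in $A_L$. We have $\|[w]-\omega\|_r<1$ for all $r$, so $x_w=\Lian_m([w])$ converges in $B_L$. Its image modulo $t^m$ is $\Li_m([w])$. By (P2), $\varphi x_w=\Lian_m([w]^p)$, and this gives the second equality.

(b) Let $|w|>1$. Then $(1-[w])^{-1}\in A_L$, and we put $x_w=(-1)^{m-1}x_{1/w}$. By the inversion formula, $x_w$ and $\Li_m([w])$ differ by $(\Log[w])^m/m!$, which $\delta_m$ kills by \eqref{delta} and \eqref{Log}. The same formula gives $\Li_m^{(p)}(z)=(-1)^{m-1}\Li_m^{(p)}(1/z)$, and so the second equality.

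(c) Let $\varrho\le|1-w|<1$. We have $1-[w]\equiv[1-w]$ modulo $pA_L$, and $\|p/[1-w]\|_r\le p^{-1}\varrho^{-p}<1$ for $r\le p$. So $1-[w]$ is a unit of $B_{L,[1,p]}$ with $\|1-[w]\|_1=|1-w|$, and $l_w=\log\bigl((1-[w])/[1-w]\bigr)$ converges in $B_{L,[1,p]}$. Put
\[
x_w=\Lian_m([w])-\frac{(\log[w])^{m-1}}{(m-1)!}\,l_w .
\]
By (P2), this differs from $\Li_m([w])$ by a rational multiple of $(\log[w])^{m-1}\Log[1-w]$, which $\delta_m$ kills. On the annulus $p^{-1/(p-1)}<|1-z|<1$ we have the identity of Laurent series in $1-z$
\[
\Li_m^{(p)}(z)=\Lian_m(z)-p^{-m}\Lian_m(z^p)-\frac{(\log z)^{m-1}}{(m-1)!}\cdot\frac1p\log\frac{(1-z)^p}{1-z^p}.
\]
We may substitute $z=[w]$ in $B_{L,[1,1]}$. The last logarithm then becomes $p\,l_w-\varphi l_w$, so the right side becomes $(1-p^{-m}\varphi)x_w$.
\end{proof}

\begin{theorem}\label{thm:full}
For all $m\ge1$ and $w\in\bigcup_n\Omega_n$ we have $\ell_m(w)=-\delta_m(\Li_m([w]))$ on $G_L$.
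\end{theorem}

\begin{proof}
Fix $\sigma\in G_L$ and put $\Delta_m(w)=\ell_m(w)(\sigma)+\delta_m(\Li_m([w]))(\sigma)$. We have $\Delta_1=0$ by \eqref{Kummer}. Let $m\ge2$, and assume that $\Delta_k=0$ for $k<m$. Lemma \ref{lem:dist}, \eqref{dist2} and \eqref{delta} give
\begin{equation}\label{contract}
\Delta_m(w^p)=p^{m-1}\sum_{a=0}^{p-1}\Delta_m(w\varepsilon^{a/p})\qquad(w\in\Omega_n,\ n\ge1).
\end{equation}

On the disc $|1-x|\le\varrho$ the powers $x^{p^n}$ tend uniformly to $1$, whereas $(w^\sharp)^{p^n}=z\ne1$ for $w\in\Omega_n$. So, for large $n$, every $w\in\Omega_n$ satisfies $|1-w^\sharp|\ge\varrho$. By Lemmas \ref{lem:lift} and \ref{lem:bound}, and since $\ell_m$ is bounded, there is a constant $M$ such that $|\Delta_m|\le M$ on $\Omega_n$ for all large $n$.

Iterating \eqref{contract}, we find $|\Delta_m|\le p^{-(n-k)(m-1)}M$ on $\Omega_k$ for all large $n$. Hence $\Delta_m=0$.
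\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Take $w=z^\flat$ in Theorem \ref{thm:full}. Formula \eqref{eqA} follows from \eqref{NW} and \eqref{CWdelta}. If $|1-z|\ge1$, Lemma \ref{lem:lift} allows us to apply Proposition \ref{prop:rec} to $\tilde b=x_w$, and this gives \eqref{eqA2}.
\end{proof}

\begin{remark}\label{rem:one}
The point $z=1$ is reached through the ramified points $\zeta_p^a$. Let $m\ge2$. If we take $w=1$ and omit $a=0$ in the right side of Lemma \ref{lem:dist}, we get $(-1)^{m-1}\chi_m/(m-1)!$. By Theorem \ref{thm:full} this equals
\[
-\delta_m\Bigl(p^{m-1}\sum_{a=1}^{p-1}\Li_m(\zeta_p^a)\Bigr)=(p^{m-1}-1)\,\delta_m(\Lian_m(1)).
\]
Together with \eqref{classical} and Coleman's identity $(1-p^{-m})\Lian_m(1)=L_p(m,\omega^{1-m})$ \cite{C2}, this yields \eqref{CI}.
\end{remark}

\section{The case of multiple polylogarithms}

\subsection{Basic setup}
Let $\cU$ be the group scheme over $\Q_p$ of group-like series in two non-commuting variables $X,Y$ of degree one. We compose paths from right to left. Let $\Pi(z)$ be the scheme of $\Q_p$-unipotent \'etale paths from $\ovec{01}$ to $z$. It is a right torsor under $\Pi=\Pi(\ovec{01})$. At a tangential base point $o$, let $\iota_o$ be the inertia generator given by $\varepsilon$.

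Let $S$ be as in the Introduction, and choose $\gamma_z\in\Pi(z)(\Q_p)$ for $z\in S$. We identify $\Pi$ with $\cU$ by $\iota_{\ovec{01}}\mapsto e^X$ and $\gamma_{\ovec{10}}^{-1}\iota_{\ovec{10}}\gamma_{\ovec{10}}\mapsto e^Y$. The Galois multiple polylogarithms are the coefficients of
\[
f^z_\sigma=\gamma_z^{-1}\sigma(\gamma_z)\in\cU(\Q_p).
\]
With our order of composition, and the standard path to $\ovec{10}$, the coefficient of $\mathrm{ad}(X)^{m-1}Y$ in $\log f^z_\sigma$ is $(-1)^{m-1}\li_m(z,\gamma_z)(\sigma)$.

For $g=(g_z)\in\cU^S$, let $a_g$ be the automorphism $X\mapsto X$, $Y\mapsto g_{\ovec{10}}^{-1}Yg_{\ovec{10}}$ of $\cU$. Ihara's law
\[
(g*g')_z=g_z\,a_g(g'_z)
\]
makes $\cU^S$ a graded pro-unipotent group (cf.\ \cite[\S5]{DG}), which we call $\cG$. Put $f_\sigma=(f^z_\sigma)_{z\in S}$. Then $\sigma$ acts on $\Pi=\cU$ by $a_{f_\sigma}\circ\chi(\sigma)^{\deg}$, so $f_{\sigma\sigma'}=f_\sigma*\chi(\sigma)^{\deg}(f_{\sigma'})$. Replacing each $\gamma_z$ by $\gamma_zg_z$ replaces $f_\sigma$ by
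\begin{equation}\label{cobound}
g^{-1}*f_\sigma*\chi(\sigma)^{\deg}(g).
\end{equation}

On the $p$-adic side, let $G(z;\Lambda)$ be Furusho's solution \cite{Fu}, in Coleman functions for the branch $\log p=\Lambda$, of
\[
dG=\Bigl(X\frac{dz}{z}+Y\frac{dz}{z-1}\Bigr)G,\qquad G\sim z^X\ \ (z\to0).
\]
Its coefficient at $X^{k_r-1}Y\cdots X^{k_1-1}Y$ is $(-1)^r\Li_{k_1,\dots,k_r}(z)$. Each residue disc $D$ of $\mathbb P^1$ has a centre $o$, a parameter $s$ and a residue $N_o$:
\[
(o,s,N_o)=(\omega,\,z-\omega,\,0),\quad(\ovec{01},\,z,\,X),\quad(\ovec{10},\,1-z,\,Y),\quad(\ovec{\infty1},\,1/z,\,-X-Y).
\]
Here $\omega\ne1$ is a root of unity of order prime to $p$. Let $K$ be the unramified field of definition of $o$. On $D$ we have
\begin{equation}\label{local}
G(z;\Lambda)=H(s)\exp(N_o\log s)\,G(o),
\end{equation}
where the coefficients of $H$ are power series over $K$ convergent on $D$, $H(0)=1$, and $G(o)\in\cU(K)$ is the Frobenius invariant de Rham path from $\ovec{01}$ to $o$ (\cite{Bes}, \cite{Fu}). Neither $H$ nor $G(o)$ depends on $\Lambda$.

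We define $\eta\in\cG(F)$, and $\nu\in\Lie\cG$ of degree one, by
\[
\eta_z=G(z;0),\quad\nu_z=v(z)X+v(1-z)Y\quad(z\ne\ovec{10}),\qquad
\eta_{\ovec{10}}=G(\ovec{10}),\quad\nu_{\ovec{10}}=0 .
\]

\subsection{The Coates-Wiles cocycle}
Let $\cH$ be a pro-unipotent group over $\Q_p$, graded in positive degrees with finite dimensional pieces. Let $\eta\in\cH(F)$, and let $\nu\in\Lie\cH$ have degree one. Put
\[
\hat\eta=(-t)^{-\deg}(\eta\,e^{\lambda\nu}),\qquad T(\eta,\nu)=\cH(\BdR^+)\cap\hat\eta\,\cH(B_e).
\]
Since $B_e+\BdR^+=\BdR$ and $B_e\cap\BdR^+=\Q_p$, induction on the degree shows that $T(\eta,\nu)$ is a right torsor under $\cH(\Q_p)$. It is stable under the twisted action $\sigma\cdot P=\chi(\sigma)^{\deg}(\sigma P)$ of $G_F$, because $\sigma\lambda-\lambda=\Log[\varpi/\sigma\varpi]\in tB_e$.

Recall that $\chi(\tau)^m\ne1$ for all $m\ge1$. So, again by induction on the degree, $\tau$ has exactly one fixed point $P$ in $T(\eta,\nu)$. The same argument applies to $\Pi(z)(\Q_p)$ and to the other torsors below. Define
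\[
E_{\eta,\nu}(\sigma)=P^{-1}(\sigma\cdot P)\in\cH(\Q_p)\qquad(\sigma\in G_F).
\]
This is a cocycle, and it is continuous, as one sees by applying $\theta$. It is functorial for graded homomorphisms of $\cH$. If $\cH$ is the additive group placed in degree $m$, then $P=(-t)^{-m}(\eta+\lambda\nu-\beta)$ with $\beta\in B^{\varphi=p^m}$. Hence in that case
\begin{equation}\label{abelian}
E_{\eta,\nu}=(-1)^{m-1}\delta_m(\eta+\lambda\nu)\qquad\text{on }G_{F_\infty}.
\end{equation}

\begin{definition}
Fix a basis $\alpha_1,\dots,\alpha_d$ of $F$ over $\Q_p$. Let $\cF$ be the free pro-unipotent group whose Lie algebra has generators $e_0$ of degree $1$ and $e_{m,i}$ of degree $m$ ($m\ge1$, $1\le i\le d$). Put $\eta_F=\exp(\sum_{m,i}\alpha_ie_{m,i})$. The {\it Coates-Wiles cocycle} of $F$ is
\[
\Phi^{CW}_F=E_{\eta_F,e_0}=\sum_{\mathbf w}\phi_{\mathbf w}\cdot\mathbf w ,
\]
where $\mathbf w$ runs over the words in the generators.
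\end{definition}

By \eqref{abelian}, \eqref{Kummer} and \eqref{CWdelta}, we have on $G_{F_\infty}$
\begin{equation}\label{letters}
\phi_{e_0}=\kappa_p,\qquad\phi_{e_{m,i}}=\frac{(-1)^{m-1}}{(m-1)!}\langle\alpha_i,\phi^{CW}_m\rangle .
\end{equation}
Let $\rho:\cF\to\cG$ be the graded homomorphism over $\Q_p$ defined by
\begin{equation}\label{rho}
\rho(e_0)=\nu,\qquad\sum_i\alpha_i\,\rho(e_{m,i})=\text{the part of degree $m$ of }\log_{\cG}\eta .
\end{equation}
Then $\rho(\eta_F)=\eta$, and so $\rho\circ\Phi^{CW}_F=E_{\eta,\nu}$.

\begin{theorem}\label{thm:multiple}
If the paths $\gamma_z$ $(z\in S)$ are fixed by $\tau$, then $f_\sigma=\rho(\Phi^{CW}_F(\sigma))$ for all $\sigma\in G_F$. For any other paths $\gamma_zg_z$, the cocycle is $g^{-1}*\rho(\Phi^{CW}_F(\sigma))*\chi(\sigma)^{\deg}(g)$.
\end{theorem}

The second assertion follows from the first and \eqref{cobound}. In the next two subsections, $\gamma_z$ denotes the path fixed by $\tau$.

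\subsection{Comparison at the centres}

\begin{theorem}[Olsson {\cite[Theorems 1.8, 1.11, Chapter 9]{Ol}}, \cite{Ol2}]\label{thm:Olsson}
Let $K/\Q_p$ be finite unramified. Let $o$ be one of $\ovec{01},\ovec{10},\ovec{\infty1}$, or a point of $K$ with $|o|=|1-o|=1$. View $\cU$ as the de Rham torsor of paths from $\ovec{01}$ to $o$. There are isomorphisms $\per_o:\Pi(o)\otimes\Bcr\to\cU\otimes\Bcr$, compatible with the action of $G_K$, with Frobenius and with the Hodge filtrations. The map $\per=\per_{\ovec{01}}$ is a group isomorphism independent of $K$, and $\per_o(\gamma g)=\per_o(\gamma)\per(g)$.
\end{theorem}

Here Galois acts on $\cU\otimes\Bcr$ through $\Bcr$ alone. Put
\[
\cU^+=t^{\deg}\,\cU(\BdR^+),\qquad\cU_e=\per(\Pi(B_e)).
\]
The Hodge filtration on the functions on $\cU$ is the filtration by the length of words, and $G(o)$ is Frobenius invariant. So the theorem gives
\begin{equation}\label{centre}
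\per_o\bigl(\Pi(o)(\BdR^+)\bigr)=\cU^+,\qquad\per_o\bigl(\Pi(o)(B_e)\bigr)=G(o)\,\cU_e .
\end{equation}
By Galois equivariance, $\per$ is $t^m$ times a $\Q_p$-linear isomorphism on the $m$-th graded piece of the lower central series.

\begin{lemma}\label{lem:inertia}
Let $o$ be one of the three tangential base points, and put $N'_o=G(o)^{-1}N_oG(o)$.
\begin{itemize}
\item[(1)] For $\gamma\in\Pi(o)(\Bcr)$ we have $\per(\gamma^{-1}\iota_o\gamma)=\per_o(\gamma)^{-1}e^{-tN_o}\per_o(\gamma)$.
\item[(2)] We have $tN'_o\in\Lie\cU_e$, and the three elements $N'_o$ have sum zero.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We first determine $\per$ in degree one. Take $K\ne\Q_p$ and $b\in K$ with $|b|=|1-b|=1$ such that $\log b$ and $\log(1-b)$ are linearly independent over $\Q_p$. This is possible because their ratio is a non-constant analytic function on a small disc. Then $\kappa_b$ and $\kappa_{1-b}$ are independent on $G_{K_\infty}$.

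Let $\gamma\in\Pi(b)(\Q_p)$. By \eqref{centre}, the part of degree one of $\per_b(\gamma)$ has coefficients in $t\BdR^+$, and is congruent to $X\log b+Y\log(1-b)$ modulo $tB_e$. Up to $\Q_pt$ it is therefore
\[
X\log(b/[b^\flat])+Y\log\bigl((1-b)/[(1-b)^\flat]\bigr).
\]
An element $\sigma\in G_{K_\infty}$ adds $-t(\kappa_b(\sigma)X+\kappa_{1-b}(\sigma)Y)$ to this expression, and it multiplies $\gamma$ by $\exp(\kappa_b(\sigma)X+\kappa_{1-b}(\sigma)Y+\cdots)$. So $\per$ is multiplication by $-t$ in degree one.

Now $N=\mathrm{Ad}(\per_o\gamma)\log\per(\gamma^{-1}\iota_o\gamma)$ is independent of $\gamma\in\Pi(o)(\Bcr)$. Taking $\gamma$ rational over $\Q_p$, we see that $N\in\Lie\cU^+$ and $\sigma N=\chi(\sigma)N$. The part of degree $m$ of $N/t$ thus has coefficients in $\Q_p\cap t^{m-1}\BdR^+$, which is zero for $m\ge2$. Hence $N=-tN_o$.

(2) The first claim is (1) for the path $\per_o^{-1}(G(o))\in\Pi(o)(B_e)$. The sum of the $N'_o$ vanishes in degree one. If its lowest non-zero part had degree $m\ge2$, the coefficients of that part would lie in $\Q_p\cap t^{m-1}B_e$. This is zero, since $\varphi t=pt$.
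\end{proof}

By \eqref{local}, $G(z;\Lambda)=G(z;0)\exp(\Lambda v(s)N'_o)$, where $N'_\omega=0$. Lemma \ref{lem:inertia}\,(2) shows that $v(s)N'_o=a_\eta(\nu_z)$ on every disc. Therefore
\begin{equation}\label{branch}
(G(z;\lambda))_{z\in S}=\eta*e^{\lambda\nu},
\end{equation}
where $G(o;\lambda)$ means $G(o)$ for a centre $o$. Put
\[
T_z=\cU^+\cap G(z;\lambda)\,\cU_e .
\]
Through $\per$, this is a torsor under $\Pi(\Q_p)$. It is Galois stable by Lemma \ref{lem:inertia}\,(2). Let $Q_z$ be its $\tau$-fixed point, and define $c^z_\sigma\in\Pi(\Q_p)=\cU(\Q_p)$ by $\sigma Q_z=Q_z\per(c^z_\sigma)$. For a centre $o$, \eqref{centre} gives
\begin{equation}\label{atcentre}
Q_o=\per_o(\gamma_o),\qquad c^o_\sigma=f^o_\sigma\quad(\sigma\in G_K).
\end{equation}

\begin{lemma}\label{lem:c}
We have $(c^z_\sigma)_{z\in S}=\rho(\Phi^{CW}_F(\sigma))$ for $\sigma\in G_F$.
\end{lemma}

\begin{proof}
Put $P=((-t)^{-\deg}Q_z)_{z\in S}\in\cG(\BdR^+)$. By Lemma \ref{lem:inertia}\,(1), $\per=(-t)^{\deg}\circ a_P$ on $\Pi=\cU$. Write $G(z;\lambda)=Q_z\per(g_z)$ with $g_z\in\cU(B_e)$. By \eqref{branch} this says that $\hat\eta=P*g$, so $P\in T(\eta,\nu)$. In the same way, the definition of $c^z_\sigma$ says that $\sigma\cdot P=P*(c^z_\sigma)_z$. In particular $\tau$ fixes $P$, and $(c^z_\sigma)_z=E_{\eta,\nu}(\sigma)$.
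\end{proof}

The lemma and its proof remain valid if we add to $S$ a copy of a centre $o$ defined over $F$, with $\eta_o=G(o)$ and $\nu_o=0$.

\subsection{From the centre to the whole disc}
An equivariant isomorphism of torsors matches their $\tau$-fixed points. So Theorem \ref{thm:multiple} follows from Lemma \ref{lem:c} and the next proposition.

\begin{proposition}
For every $z\in F\setminus\{0,1\}$ there is a $G_F$-equivariant isomorphism of $\Pi(\Q_p)$-torsors $\Pi(z)(\Q_p)\cong T_z$.
\end{proposition}

\begin{proof}
Let $D,o,s,K$ belong to the residue disc of $z$, so that $K\subset F$. By \eqref{centre} we may assume $z\ne o$. Let $D^*$ be the rigid space $0<|s|<1$ over $C$, with its action of $G_K$. We use two facts about its pro-\'etale site. First, the period sheaves form an exact sequence (\cite[\S8]{LB})
\begin{equation}\label{sheaves}
0\to\Q_p\to\mathbb B_e\to\mathbb B_{\mathrm{dR}}/\mathbb B^+_{\mathrm{dR}}\to0 .
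\end{equation}
Second, there is an equivariant exact sequence (\cite{CDN}; see also \cite[\S1.2]{CGN})
\[
0\to\mathcal O(D^*)/C\to H^1(D^*,\Q_p(1))\to\Q_p\to0 .
\]
By Tate's theorem that $C(j)^{G_K}=0$ for $j\ne0$, this gives
\begin{equation}\label{vanish}
H^1(D^*,\Q_p(m))^{G_K}=0\qquad(m\ge2).
\end{equation}

{\it Step 1: two torsors on $D^*$.}
All sheaves below are understood as the systems of their truncations in bounded degree. The universal pro-$p$ covering of the curve, pointed at $\ovec{01}$, gives a $G_K$-equivariant $\Pi(\Q_p)$-torsor $\cP$ on $D^*$ with fibres $\Pi(z)(\Q_p)$. We construct a second one with fibres $T_z$.

Define sheaves $\underline\cU^+$ and $\underline\cU_e$ like $\cU^+$ and $\cU_e$, using $\mathbb B^+_{\mathrm{dR}}$ and $\mathbb B_e$. Locally we can choose a lift $\tilde s\in\mathbb B^+_{\mathrm{dR}}$ of $s$ and a system of roots $s^\flat$. Put
\[
G(\tilde s)=H(\tilde s)\exp\bigl(N_o\log(\tilde s/[s^\flat])\bigr)G(o),\qquad
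\cT(\tilde s)=\underline\cU^+\cap G(\tilde s)\,\underline\cU_e .
\]
By Lemma \ref{lem:inertia}\,(2), $\cT(\tilde s)$ does not depend on $s^\flat$. By \eqref{sheaves}, it is a $\Pi(\Q_p)$-torsor.

For a second lift $\tilde s'$, the element $G(\tilde s')G(\tilde s)^{-1}$ is the Taylor series of parallel transport from $\tilde s$ to $\tilde s'$. Its coefficients of degree $m$ are $m$-fold iterated integrals, so they are divisible by $(\tilde s'-\tilde s)^m$. Hence it lies in $\underline\cU^+$, and left multiplication by it identifies $\cT(\tilde s)$ with $\cT(\tilde s')$. These identifications are transitive and commute with $G_K$. They glue the $\cT(\tilde s)$ to an equivariant torsor $\cT$.

At a point $z$ defined over a finite extension of $K$, we may compute the fibre with the Galois invariant lift $\tilde s=s(z)\in\BdR^+$. As $\log(s/[s^\flat])=\Log s-\Log[s^\flat]$ and $\Log[s^\flat]\in tB_e$, the fibre is $T_z$.

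{\it Step 2: degree one.}
In degree one, $\cP$ is induced from the torsor of pairs of systems of roots $(z^\flat,(1-z)^\flat)$. Let $\tilde z$ be the lift of $z$ that corresponds to $\tilde s$, and send such a pair to
\[
X\log(\tilde z/[z^\flat])+Y\log\bigl((1-\tilde z)/[(1-z)^\flat]\bigr).
\]
The coefficients lie in $t\mathbb B^+_{\mathrm{dR}}$. Each of the functions $\psi=z,\,1-z$ is $s^n$ times a unit of $\mathcal O_K[\![s]\!]$, and the corresponding coefficient differs from that of $G(\tilde s)$ by $\log[\psi^\flat/(s^\flat)^n]\in t\mathbb B_e$. So we land in $\cT(\tilde s)$. This map is compatible with the gluing and with $G_K$. It is a map of torsors, because $\per=-t$ in degree one. Thus $\cP\cong\cT$ equivariantly in degree one.

{\it Step 3: approaching the centre.}
Let $z_k\in K$ be the point with $s(z_k)=p^{p^k}$. We claim that, for $\sigma\in G_K$,
\begin{equation}\label{limits}
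c^{z_k}_\sigma\to c^o_\sigma,\qquad f^{z_k}_\sigma\to f^o_\sigma\qquad(k\to\infty).
\end{equation}
By Lemma \ref{lem:c} over the field $K$, each coefficient of $c^z_\sigma$ is a fixed polynomial in $\nu_z$ and in the coordinates of $\eta_z$. We have $\eta_{z_k}=H(p^{p^k})G(o)\to G(o)$ and $\nu_{z_k}=p^kN_o\to0$. This proves the first limit.

For the second, take the finite covering given by an open characteristic subgroup of the pro-$p$ fundamental group. After a base change $s=s_1^{p^n}$ it extends to a covering that is \'etale at $s_1=0$, and its fibre there is the fibre at $o$ (\cite[\S15]{De}). This covering is constant on a small disc around $s_1=0$. For large $k$ that disc contains the $K$-point $s_1=p^{p^{k-n}}$, which lies over $z_k$. So the fibres at $z_k$ and at $o$ are isomorphic as torsors with $G_K$-action.

Hence there are pro-$p$ paths to the $z_k$ whose cocycles tend to the cocycle of a path to $o$. For any path $\gamma$, the $\tau$-fixed path is $\gamma g$, where $g=\gamma^{-1}\tau(\gamma)\cdot\tau(g)$. Solving this equation degree by degree, we see that $g$ depends continuously on $\gamma^{-1}\tau(\gamma)$. The second limit follows.

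{\it Step 4: induction on the degree.}
Let $m\ge2$, and suppose given an equivariant isomorphism $\cP\cong\cT$ in degrees $<m$. Its local lifts to degrees $\le m$ form an equivariant torsor $\cJ$ under the $m$-th graded piece $V$ of $\Pi$. This piece is central in the truncation, and is a sum of copies of $\Q_p(m)$. The class of $\cJ$ is Galois invariant, so it vanishes by \eqref{vanish}. As $D^*$ is connected, the global sections of $\cJ$ form a torsor under $V$.

Let $j$ be the $\tau$-fixed global section, and write $\sigma j=j\,d_\sigma$ with $d_\sigma\in V$ for $\sigma\in G_K$. At the point $z_k$, the isomorphism $j$ commutes with $\tau$, so it sends $\gamma_{z_k}$ to $Q_{z_k}$. Applying $\sigma$, we get
\[
c^{z_k}_\sigma=d_\sigma f^{z_k}_\sigma\qquad\text{in degrees}\le m .
\]
Letting $k\to\infty$ and using \eqref{limits} and \eqref{atcentre}, we find that $d_\sigma$ is trivial. So $j$ is equivariant.

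We obtain compatible equivariant isomorphisms $\cP\cong\cT$ in all degrees. Their fibres at $z$ prove the proposition.
\end{proof}

\subsection{The formula in its original shape}

\begin{proof}[Proof of Corollary \ref{mainC}]
For $b\in F$, the homomorphism $\delta_m(b)$ on $G_{F_\infty}$ is the restriction of the Bloch-Kato exponential of $b$ in $H^1(F,\Q_p(m))$. So it is equivariant, and the condition is necessary.

For the converse, we first note that the homomorphisms \eqref{letters} are linearly independent. Those of different degrees have different weights under $\Gal(F_\infty/F)$. In a fixed degree they come from independent classes in $H^1(F,\Q_p(m))$, by Kummer theory if $m=1$ and by \cite[Example 3.9]{BK} if $m\ge2$, and restriction to $G_{F_\infty}$ is injective. Hence the subgroup $\Phi^{CW}_F(G_{F_\infty})$ is Zariski dense in $\cF$.

By Theorem \ref{thm:multiple} there is $g\in\cG(\Q_p)$ such that $h(f_\sigma)=h'(\Phi^{CW}_F(\sigma))$ on $G_{F_\infty}$, where $h'(x)=h(g^{-1}*\rho(x)*g)$. Assume the condition. By density, $h'$ is a homomorphism from $\cF$ to the additive group, hence a linear combination of the coefficients of the generators. By equivariance and independence, only the $e_{m,i}$ occur, so $h'$ is homogeneous of degree $m$.

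On the other hand, $h(g^{-1}*\rho(x)*g)$ is homogeneous of total degree $m$ in $(g,x)$. So $h'-h\circ\rho$ has only terms of degree $<m$ in $x$, and thus $h'=h\circ\rho$. Finally $h'(\eta_F)=h(\eta)$, and \eqref{abelian} gives $h(f_\sigma)=(-1)^{m-1}\delta_m(h(\eta))(\sigma)$. We conclude by \eqref{CWdelta}.
\end{proof}

\begin{remark}\label{rem:example}
Let $F=\Q_p$ and $\alpha_1=1$, and denote the generators $e_0,e_{1,1},e_{2,1}$ by $0,1,2$. For the paths fixed by $\tau$, Theorem \ref{thm:multiple} says that the coefficient of $XY$ in $f^z_\sigma$ is, on all of $G_{\Q_p}$,
\begin{align*}
&-\Bigl(\Li_2(z)+\tfrac12\log z\log(1-z)\Bigr)\phi_2+\log z\log(1-z)\,\phi_{11}\\
&\qquad+v(z)\log(1-z)\,\phi_{01}+v(1-z)\log z\,\phi_{10}+v(z)v(1-z)\,\phi_{00}.
\end{align*}
Terms beyond the first cannot be avoided. By the Campbell-Hausdorff formula, the failure of $\li_2(z,\gamma)$ to be additive at $\sigma,\sigma'\in G_{F_\infty}$ is
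\[
\pm\tfrac12\bigl(\kappa_z(\sigma)\kappa_{1-z}(\sigma')-\kappa_{1-z}(\sigma)\kappa_z(\sigma')\bigr).
\]
This is not identically zero for $z=p^2$, for example. At such a point no formula of the shape \eqref{NSW} holds, whatever the path.
\end{remark}

\begin{thebibliography}{NSW2}

\bibitem[Ab]{Ab} V. Abrashkin, {\em The field of norms functor and the Br\"uckner-Vostokov formula}, Math. Ann. {\bf 308} (1997), 5--19.

\bibitem[As]{As} T. Asai, {\em $p$-adic Hodge-theoretic multiple zeta values}, arXiv:2612.38008.

\bibitem[Ben]{Ben} D. Benois, {\em On Iwasawa theory of crystalline representations}, Duke Math. J. {\bf 104} (2000), 211--267.

\bibitem[Bes]{Bes} A. Besser, {\em Coleman integration using the Tannakian formalism}, Math. Ann. {\bf 322} (2002), 19--48.

\bibitem[BJ]{BJ} A. Besser, R. de Jeu, {\em The syntomic regulator for the $K$-theory of fields}, Ann. Sci. \'Ecole Norm. Sup. {\bf 36} (2003), 867--924.

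\bibitem[Bet]{Bet} L. A. Betts, {\em Local constancy of pro-unipotent Kummer maps}, Proc. London Math. Soc. {\bf 127} (2023).

\bibitem[BK]{BK} S. Bloch, K. Kato, {\em $L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Progr. Math. {\bf 86} (1990), 333--400.

\bibitem[CU]{CU} A. Chatzistamatiou, S. \"Unver, {\em On $p$-adic periods for mixed Tate motives over a number field}, Math. Res. Lett. {\bf 20} (2013), 825--844.

\bibitem[CC]{CC} F. Cherbonnier, P. Colmez, {\em Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. {\bf 12} (1999), 241--268.

\bibitem[C1]{C1} R. Coleman, {\em Division values in local fields}, Invent. Math. {\bf 53} (1979), 91--116.

\bibitem[C2]{C2} R. Coleman, {\em Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. {\bf 69} (1982), 171--208.

\bibitem[C3]{C3} R. Coleman, {\em Anderson-Ihara theory: Gauss sums and circular units}, Adv. Stud. Pure Math. {\bf 17} (1989), 55--72.

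\bibitem[CDN]{CDN} P. Colmez, G. Dospinescu, W. Nizio{\l}, {\em Cohomology of $p$-adic Stein spaces}, Invent. Math. {\bf 219} (2020), 873--985.

\bibitem[CGN]{CGN} P. Colmez, S. Gilles, W. Nizio{\l}, {\em Arithmetic duality for $p$-adic pro-\'etale cohomology of analytic curves}, arXiv:2308.07712.

\bibitem[De]{De} P. Deligne, {\em Le groupe fondamental de la droite projective moins trois points}, Galois groups over $\Q$, MSRI Publ. {\bf 16} (1989), 79--297.

\bibitem[DG]{DG} P. Deligne, A. Goncharov, {\em Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005), 1--56.

\bibitem[FF]{FF} L. Fargues, J.-M. Fontaine, {\em Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque {\bf 406} (2018).

\bibitem[FV]{FV} I. Fesenko, S. Vostokov, {\em Local fields and their extensions}, 2nd edition, Amer. Math. Soc., 2002.

\bibitem[Fo]{Fo} J.-M. Fontaine, {\em Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Progr. Math. {\bf 87} (1990), 249--309.

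\bibitem[Fu]{Fu} H. Furusho, {\em $p$-adic multiple zeta values I}, Invent. Math. {\bf 155} (2004), 253--286; {\em II}, Amer. J. Math. {\bf 129} (2007), 1105--1144.

\bibitem[GI]{GI} Y. Goto, S. Ishii, {\em CM elliptic analogue of the Coleman-Ihara formula}, arXiv:2610.21052.

\bibitem[Gr]{Gr} M. Gros, {\em R\'egulateurs syntomiques et valeurs de fonctions $L$ $p$-adiques I} (with an appendix by M. Kurihara), Invent. Math. {\bf 99} (1990), 293--320; {\em II}, Invent. Math. {\bf 115} (1994), 61--79.

\bibitem[I]{I} Y. Ihara, {\em Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. {\bf 123} (1986), 43--106.

\bibitem[Kim]{Kim} M. Kim, {\em The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. {\bf 45} (2009), 89--133.

\bibitem[KW]{KW} M. Kosters, D. Wan, {\em On the arithmetic of $\Z_p$-extensions}, arXiv:1607.00523.

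\bibitem[LB]{LB} A.-C. Le Bras, {\em Espaces de Banach-Colmez et faisceaux coh\'erents sur la courbe de Fargues-Fontaine}, Duke Math. J. {\bf 167} (2018), 3455--3532.

\bibitem[NSW1]{NSW1} H. Nakamura, K. Sakugawa, Z. Wojtkowiak, {\em Polylogarithmic analogue of the Coleman-Ihara formula, I}, Osaka J. Math. {\bf 54} (2017), 55--74.

\bibitem[NSW2]{NSW2} H. Nakamura, K. Sakugawa, Z. Wojtkowiak, {\em Polylogarithmic analogue of the Coleman-Ihara formula, II}, RIMS K\^oky\^uroku Bessatsu {\bf B64} (2017), 33--54.

\bibitem[NW]{NW} H. Nakamura, Z. Wojtkowiak, {\em On explicit formulae for $l$-adic polylogarithms}, Proc. Sympos. Pure Math. {\bf 70} (2002), 285--294.

\bibitem[Ol1]{Ol} M. Olsson, {\em Towards non-abelian $p$-adic Hodge theory in the good reduction case}, Mem. Amer. Math. Soc. {\bf 210} (2011).

\bibitem[Ol2]{Ol2} M. Olsson, {\em The bar construction and affine stacks}, Comm. Algebra {\bf 44} (2016), 3088--3121.

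\bibitem[Sak]{Sak} K. Sakugawa, {\em On a non-abelian generalization of the Bloch-Kato exponential map}, Math. J. Okayama Univ. {\bf 59} (2017), 41--70.

\bibitem[SS]{SS} K. Sakugawa, S. Seki, {\em Finite and \'etale polylogarithms}, J. Number Theory {\bf 176} (2017), 279--301.

\bibitem[Win]{Win} J.-P. Wintenberger, {\em Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 59--89.

\bibitem[Wit]{Wit} E. Witt, {\em Zyklische K\"orper und Algebren der Charakteristik $p$ vom Grad $p^n$}, J. reine angew. Math. {\bf 176} (1937), 126--140.

\bibitem[W]{W} Z. Wojtkowiak, {\em On $l$-adic iterated integrals I}, Nagoya Math. J. {\bf 176} (2004), 113--158; {\em II}, Nagoya Math. J. {\bf 177} (2005), 117--153.

\end{thebibliography}
\end{document}
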